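\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Discrete nonlinear Schr\"odinger equation]
{The sharp range of powers for the decay of small solutions of the
discrete nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the threshold power above which small solutions of
$iu_t+\Delta u\pm|u|^{2\si}u=0$ on $\Z^d$ follow the free flow, in the sense of
the $l^{r'}\to l^r$ decay estimate. For all $d\ge1$ and $2<r\le\infty$ it is
$\max\{\frac{3r'}{2d},\frac12+\frac1d-\frac1r\}$. The first number comes from
scaling, and the second from a resonance among finitely many waves. In
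particular, for $\frac3{2d}<\si<\frac12+\frac1d$, generic small $l^1$ data decay
more slowly than $t^{-d/3}$, by a power of $t$. The cubic equation on $\Z^2$ lies
exactly at the threshold, and we show that it retains the free rate. We also prove
scattering, with high probability, for small $l^2$ data with random phases, in a
range which contains that of Weinstein's conjecture when $d\le3$.
\end{abstract}

\maketitle

\section{\bf Introduction}

A lattice of oscillators with nearest neighbor coupling and an on-site power
nonlinearity is governed by the discrete nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
\left|\begin{array}{l}
iu_n'(t)+\Delta u_n\pm|u_n|^{2\si}u_n=0,\qquad n\in\Z^d,\\
u(0)=f\in l^2,
\end{array}\right.
\end{equation}
where $\si>0$ and $\Delta u_n=\sum_{j=1}^d(u_{n+e_j}+u_{n-e_j}-2u_n)$. The $l^2$
norm is conserved, so solutions are global. The cubic case models arrays of optical
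waveguides \cite{Ei} and Bose--Einstein condensates in deep optical lattices
\cite{TS}. In both settings one would like to know whether a weak excitation
spreads as it would in a linear medium.

Stefanov and Kevrekidis \cite{SK} showed that $U(t)=e^{it\Delta}$ maps $l^1$ to
$l^\infty$ with norm $O(t^{-d/3})$. By interpolation, $U(t)$ maps $l^{r'}$ to $l^r$
with norm $O(t^{-d(r-2)/(3r)})$. The nonlinear version of this bound is
\begin{equation}\label{eq:D}
\|u(t)\|_{l^r}\le C\jb t^{-d(r-2)/(3r)}\|f\|_{l^{r'}}
\qquad\text{whenever }\|f\|_{l^{r'}}\le\ve_0 ,
\end{equation}
where $\jb t=1+|t|$. Perturbative proofs give more: for some $c>0$ and the same
data,
\begin{equation}\label{eq:P}
\|u(t)-U(t)f\|_{l^r}\le C\jb t^{-d(r-2)/(3r)}\|f\|_{l^{r'}}^{1+c}.
\end{equation}
In \cite[Theorem 4]{SK} this is done for $d\le2$, $\si>2/d$ and $r=(8+2d)/(d+1)$,
and decay in $l^q$ for smaller $q$ follows.

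The main later advance is due to Mielke and Patz \cite{MP}. They found the optimal
$l^1\to l^q$ rates on $\Z$ and deduced free decay of small $l^1$ solutions for
$\si>3/2$; see \cite{MiPe} for an application to localized modes. Run on $\Z^d$,
$d\ge2$, their argument gives \eqref{eq:D} with $r=\infty$ for
$\si>\frac12+\frac1d$. Related small data results concern the Klein--Gordon lattice
\cite{CI}, the honeycomb lattice \cite{HTY}, long range coupling \cite{Ch} and point
defects \cite{He}. For wave operators see \cite{Wa}, and for recent linear estimates
see \cite{MR,YZ}. We know of no earlier result showing that any of the exponents in
this problem is needed beyond what scaling predicts. For $l^1$ data scaling predicts
only $\si\ge\frac3{2d}$, since the potential $|U(t)f|^{2\si}$ is integrable in time
above this value.

In this work we determine the threshold for every $d$ and $r$. It is
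$$
\si_*(d,r)=\max\Big\{\frac{3r'}{2d},\ \frac12+\frac1d-\frac1r\Big\}.
$$
Estimate \eqref{eq:P} holds for $\si>\si_*$ (Theorem \ref{th:pos}) and fails for
$\si<\si_*$ (Theorem \ref{th:neg}). If $\frac{3r'}{2d}\le\si<\si_*$, then even
\eqref{eq:D} fails. Thus for $d\ge2$ the scaling prediction is wrong, and the
exponent $\frac12+\frac1d$ is optimal. The minimum of $\si_*(d,r)$ over $r$ is
$$
\si_d=\frac{2-d+\sqrt{d^2+20d+4}}{4d},
\quad\text{the positive root of }(2\si+1)(d\si-1)=2 .
$$
For $d=1,2,3,4$ this is $\frac32,\ \frac{\sqrt3}2,\ \frac{\sqrt{73}-1}{12},\ \frac12$.
One has $\si_d<2/d$ for $d\le3$ and $\si_d>2/d$ for $d\ge5$. So the range $\si>2/d$
of \cite{SK} can be enlarged in the physical dimensions, and it is too large in
high dimensions.

In the plane the picture is especially complete. For $\si\ge3/4$, small $l^1$ data
obey the bound $t^{-2/3}$ if and only if $\si\ge1$, the cubic case included
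(Theorem \ref{th:cubic}). For $\sqrt3/2<\si<1$ the generic decay exponent is exactly
$2\si/3$ (Theorem \ref{th:gen}).

The paper is arranged as follows. Section 2 contains the estimates for the free
evolution. Section 3 applies them to small solutions, including solutions with
random phases. Section 4 contains the counterexamples, which are the main new
ingredient. One technical lemma is proved in the appendix.

\section{Free Evolution: Decay and Strichartz Estimates}

The substitution $u_n\mapsto e^{-2idt}i^{n_1+\dots+n_d}u_n$ changes neither the
norms nor the nonlinearity. After it, which we assume from now on, $U(t)$ is the
convolution with $\prod_jK_t(n_j)$, where
$$
K_t(n)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(n\xi-2t\sin\xi)}\,d\xi=J_n(2t).
$$
We take $t\ge0$ and write $\|\cdot\|_q=\|\cdot\|_{l^q}$, $(f,g)=\sum f_n\bar g_n$,
$$
F(u)=|u|^{2\si}u,\qquad m=2\si+1,\qquad \ga=d\si-1 .
$$
Then $u(t)=U(t)f\pm i\int_0^tU(t-s)F(u(s))\,ds$. It is convenient to relabel the
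spaces:
$$
l_{[y]}=l^q,\quad \|\cdot\|_{[y]}=\|\cdot\|_q,\qquad\text{where }
y=d\Big(\frac12-\frac1q\Big)\in\Big[-\frac d2,\frac d2\Big].
$$
These norms are nonincreasing and log-convex in $y$, the index dual to $y$ is $-y$,
and
\begin{equation}\label{eq:F}
\|F(u)\|_{[-z]}=\|u\|_{[y]}^m\qquad\text{if } z+my=d\si .
\end{equation}

The next theorem is a routine extension of the one dimensional $l^1\to l^q$ bounds
of \cite{MP}. We include the short proof.

\begin{theorem}\label{th:lin}
Let $0\le x,y\le d/2$ and $\rho(x,y)=\min\{x,\,y,\,(x+y)/3\}$. If $(x,y)$ is not
$(\frac d2,\frac d4)$ or $(\frac d4,\frac d2)$, then
$$
\|U(t)f\|_{[y]}\lesssim\jb t^{-\rho(x,y)}\|f\|_{[-x]} .
$$
At these two points the same holds with an arbitrarily small loss in the exponent.
\end{theorem}

\begin{proof}
We may take $t\ge1$. Put $D=||n|-2t|$. Where $\sin^2\xi\le D/(4t)$, the first
derivative of the phase of $K_t(n)$ is at least $D/2$ in modulus. Elsewhere the
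second derivative is at least $\sqrt{Dt}$. By the Van der Corput lemma
\cite[pp.~332--334]{St}, $|K_t(n)|\lesssim D^{-1}+(Dt)^{-1/4}$. For
$D\le t^{1/3}$ we use $|K_t|\lesssim t^{-1/3}$ instead. If $|n|>2t$, the first
derivative is at least $D$ everywhere. Hence
\begin{equation}\label{eq:K}
|K_t(n)|\lesssim (t\jb D)^{-1/4}\ \text{ for all }n,\qquad
|K_t(n)|\lesssim D^{-1}\ \text{ for }|n|>2t .
\end{equation}
So the norms of $K_t$ in $l^2$, $l^{4,\infty}$, $l^\infty$ are $1$, $O(t^{-1/4})$,
$O(t^{-1/3})$. Interpolation between them gives the claim for $d=1$, $x=1/2$,
$y\ne1/4$, and a weak type bound for $y=1/4$. Since $\rho$ is homogeneous,
Riesz--Thorin or Marcinkiewicz interpolation with the $l^2$ identity covers
$y\le x<1/2$. Duality covers $y\ge x$.

By Minkowski's inequality, the $l^b\to l^q$ norm of a tensor product is at most the
product of the norms when $b\le q$. This gives the result for all $d$. At the two
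exceptional points, decrease the index $d/4$ slightly.
\end{proof}

We also use the Strichartz estimates of \cite{SK,KT}. If $0\le y\le d/2$ and
$1/p=y/3<1/2$, then
\begin{equation}\label{eq:Str}
\Big\|U(t)f+\int_0^tU(t-s)G(s)\,ds\Big\|_{L^\infty l^2\cap L^pl_{[y]}}
\lesssim\|f\|_2+\|G\|_{L^{p'}l_{[-y]}} .
\end{equation}

\section{Applications to the discrete Schr\"odinger equation}

From now on $x=d(1/2-1/r)$. Then $l^r=l_{[x]}$, $l^{r'}=l_{[-x]}$, the exponent in
\eqref{eq:D} is $2x/3$, and the condition $\si>\si_*(d,r)$ reads
\begin{equation}\label{eq:cond}
\si(d+2x)>3\qquad\text{and}\qquad\ga>x .
\end{equation}
Also $\si>\si_d$ means $m\ga>2$. We say that $u$ \emph{scatters} if $U(-t)u(t)$
converges in $l^2$ as $t\to\infty$. In that case $\|u(t)\|_q\to0$ for every $q>2$.

\subsection{Decay of small solutions in the regime $\si>\si_*(d,r)$}

\begin{theorem}\label{th:pos}
Let $d\ge1$, $2<r\le\infty$ and $\si>\si_*(d,r)$. Then \eqref{eq:P} and \eqref{eq:D}
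hold for some $\ve_0,c,C>0$, and the solutions with $\|f\|_{r'}\le\ve_0$ scatter.
\end{theorem}

Large and small values of $x$ need different arguments. The first extends the
scheme of \cite{MP}.

\begin{proposition}\label{pr:A}
Assume \eqref{eq:cond} and $mx>3/2$, and let $0\le y_0<x/2$. If $\ve=\|f\|_{[-x]}$
is small enough, then for some $c>0$
\begin{gather*}
\|u(t)-U(t)f\|_{[x]}\lesssim\ve^m\jb t^{-2x/3},\qquad
\|F(u(t))\|_{[-x]}\lesssim\ve^m\jb t^{-1-c},\\
\|u(t)\|_{[y]}\lesssim\ve\jb t^{-y}\qquad(0\le y\le y_0).
\end{gather*}
\end{proposition}

\begin{proof}
Let $\eta>0$ be small, $y_1=x/2-\eta>y_0$, and
$$
X=X(t)=\ve+\sup_{s\le t}\big(\jb s^{y_1}\|u(s)\|_{[y_1]}
+\jb s^{2x/3}\|u(s)\|_{[x]}\big).
$$
Recall that $\|u\|_{[0]}\le\ve$. By log-convexity and monotonicity, for $s\le t$ and
$0\le y\le d/2$,
$$
\|u(s)\|_{[y]}\le X\jb s^{\eta-\min\{y,\ (x+y)/3,\ 2x/3\}},
$$
and the loss $\eta$ is absent for $y\le y_1$. By \eqref{eq:F}, for $0\le z\le x$,
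\begin{equation}\label{eq:Gam}
\|F(u(s))\|_{[-z]}\le X^m\jb s^{m\eta-\Gamma(z)},\qquad
\Gamma(z)=\min\Big\{d\si-z,\ \frac{mx+d\si-z}3,\ \frac{2mx}3\Big\}.
\end{equation}
The three hypotheses say exactly that $\Gamma(x)>1$. We take $\eta$ so small that
$\Gamma(x)-m\eta>1$.

Let $y\in\{y_1,x\}$ and $\rho=\rho(x,y)$, so that $\rho=y_1$ or $\rho=2x/3$. We claim
that the Duhamel term is $O(X^m\jb t^{-\rho})$ in $l_{[y]}$. Theorem \ref{th:lin} and
\eqref{eq:Gam} with $z=x$ give this for the integral over $[0,t/2]$. If $\rho\le1$,
they also give it for the integral over $[t/2,t]$.

Suppose that $\rho>1$, and put $z=\max\{1,3-y\}$. Then $z<x$ and $\rho(z,y)=1$, so the
integral over $[t/2,t]$ is $O(X^m\jb t^{(m+1)\eta-\Gamma(z)})$. We compare each entry
of $\Gamma(z)$ with $\rho$.
\begin{itemize}
\item Since $\rho\le\rho(z,y)+x-z=1+x-z$, the first is at least $\rho+\ga-x$.
\item If $z=3-y$, the second is at least $\rho+(\si(d+2x)-3)/3$. If $z=1$, it is at
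least $2x/3+2\si x/3$, because $\ga>x$.
\item The third equals $2x/3+4\si x/3$.
\end{itemize}
As $\rho\le2x/3$, we see that $\Gamma(z)-\rho$ has a positive lower bound independent
of $\eta$. The claim follows for small $\eta$.

Thus $X\lesssim\ve+X^m$. Since $X$ is continuous, $X\lesssim\ve$ for all $t$, and the
three estimates follow.
\end{proof}

For small $x$ we first bound a space-time norm, as in \cite{CW}. We then treat the
nonlinearity as a potential, in the spirit of \cite{FKVZ}. Let $\si_d<\si<3/d$ and
define
\begin{equation}\label{eq:y}
y=\frac{d\si}{2\si+3}\ \ (d\ge2),\qquad y=\frac12-\frac1m\ \ (d=1),\qquad
\beta=\frac{\si(d-2y)}3 .
\end{equation}
For $d\ge2$ we have $\beta=y$ and $z:=d\si-my=2y<d/2$. For $d=1$ we have
$\beta=2\si/(3m)$, $z=1/2$ and $y>1/4$. In both cases
$$
\rho(z,y)=\beta,\qquad 1/m<\beta\le y<1,\qquad 3\beta\le d .
$$
Since $m\beta>1$, there are exponents $p$ with
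\begin{equation}\label{eq:p}
\frac{1-\beta}{2\si}<\frac1p<\frac1m .
\end{equation}

\begin{proposition}\label{pr:B}
Let $\si_d<\si<3/d$, and let $y,\beta,p$ be as in \eqref{eq:y} and \eqref{eq:p}. If
$\ve=\|f\|_2+\|U(t)f\|_{L^pl_{[y]}}$ is small enough, then $u$ scatters. Moreover,
for each $0<x\le3\beta/2$ there is $c>0$ with
$$
\|u(t)-U(t)f\|_{[x]}\lesssim\ve^c\jb t^{-2x/3}\|f\|_{[-x]} .
$$
The same is true if the power in \eqref{eq:nls} is any number larger than $\si$.
\end{proposition}

\begin{proof}
Write the nonlinearity as $Vu$. We use only that $V$ is real and $|V|\le|u|^{2\si}$.
This also holds for larger powers, because $\|u\|_\infty\le\ve\le1$.

Let $1/h=1-2\si/p$. By \eqref{eq:p}, $\jb t^{-\beta}\in L^h$ and $p>m$. Theorem
\ref{th:lin}, \eqref{eq:F} and Young's inequality give, on every interval $[0,t]$,
$$
\|u\|_{L^pl_{[y]}}\le\ve+C\|u\|_{L^pl_{[y]}}^m .
$$
Hence $\|u\|_{L^pl_{[y]}}\le2\ve$. Put $a(t)=\|V(t)\|_{d/(3\beta)}$. Then
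$a\le\|u\|_{[y]}^{2\si}$, so $a$ is $O(\ve^{2\si})$ in $L^{h'}\cap L^\infty$. With
$x_1=3\beta/2$, H\"older's inequality gives $\|Vv\|_{[-x_1]}\le a\|v\|_{[x_1]}$.

Since $h'<1/(1-\beta)$, the function $a$ is small in $L^{1/(1-\beta)}$. Now apply
\eqref{eq:Str} with the space $L^{2/\beta}l_{[x_1]}$. It shows that $u$ belongs to
this space and $Vu$ to its dual. Therefore $\int^\infty U(-s)Vu\,ds$ converges in
$l^2$, and $u$ scatters.

Let $U_V(t)$ be the solution operator of the linear equation with the potential $V$,
so that $u=U_V(t)f$. We have $\rho(x_1,x_1)=\beta$, and by H\"older's inequality
$$
\int_0^t\jb{t-s}^{-\beta}\jb s^{-\beta}a(s)\,ds\lesssim\ve^{2\si}\jb t^{-\beta}.
$$
Duhamel's formula then shows that $U_V(t)-U(t)$ maps $l_{[-x_1]}$ to $l_{[x_1]}$
with norm $O(\ve^{2\si}\jb t^{-\beta})$. On $l^2$ its norm is at most $2$, since $V$
is real. The Riesz--Thorin theorem finishes the proof.
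\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos}]
If $mx>3/2$, use Proposition \ref{pr:A}. Scattering holds because
$F(u)\in L^1l^2$.

Let $mx\le3/2$. By the last sentence of Proposition \ref{pr:B}, we may decrease $\si$
and assume that $3/(d+2x)<\si<3/d$. Then
$m\ga>m(2-2\si x)\ge\si+2$, so $\si>\si_d$. Also $x\le3/(2m)<3\beta/2$. The inequality
$\si(d+2x)>3$ is equivalent to
\begin{equation}\label{eq:room}
\frac{1-\beta}{2\si}<\frac{x+y}3 ,
\end{equation}
so we can choose $p$ in \eqref{eq:p} with $1/p<(x+y)/3$.

It remains to check that $\|U(t)f\|_{L^pl_{[y]}}\lesssim\|f\|_{[-x]}$. If $y\le x$,
this follows from Theorem \ref{th:lin}, as $x<2y$ and so $\rho(x,y)=(x+y)/3$. If
$y>x$, interpolate between two bounds. By \eqref{eq:Str}, $U$ maps $l^2$ into
$L^pl_{[y]}$ for $1/p\le y/3$. By Theorem \ref{th:lin}, it maps $l_{[-y]}$ into
$L^pl_{[y]}$ for $1/p<2y/3$.
\end{proof}

\subsection{The cubic equation in the plane}

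Since $\si_*(2,\infty)=1$, the cubic equation on $\Z^2$ is a borderline case. The
preceding argument loses a logarithm there. The loss can be removed.

\begin{theorem}\label{th:cubic}
Let $d=2$ and $\si=1$. If $\ve=\|f\|_1$ is small enough, then
$\|u(t)-U(t)f\|_\infty\lesssim\ve^3\jb t^{-2/3}$.
\end{theorem}

We need the following lemma, which is proved in the appendix. Estimating by absolute
values would give it with $c_0=0$.

\begin{lemma}\label{le:tri}
There is $c_0\in(0,1)$ with the following property. If $s\ge1$, $\tau\ge s^3/2$,
$a_1,a_2,a_3\in\Z$ and $H(n)=\prod_{i=1}^3K_s(n-a_i)$, then
$\|K_\tau*H\|_\infty\lesssim\tau^{-1/3}s^{-1/2-c_0}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:cubic}]
Apply Proposition \ref{pr:A} with $8/9<x<1$ and $y_0=4/9$. By \eqref{eq:F},
$$
\|F(u(s))\|_1\lesssim\ve^3\jb s^{-1},\qquad
\|F(u(s))\|_{[-2/3]}\lesssim\ve^3\jb s^{-4/3}.
$$
We may assume $t\ge8$. The times $s\le1$ contribute $O(\ve^3t^{-2/3})$ to the Duhamel
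term. As $\rho(2/3,1)=5/9$, the times $s\ge t^{1/3}$ contribute at most
$$
C\ve^3\int_{t^{1/3}}^t\jb{t-s}^{-5/9}s^{-4/3}\,ds\lesssim\ve^3t^{-2/3}.
$$

Let $1\le s\le t^{1/3}$. Put $s_0=s^{c_0/2}$ and $g=U(-s_0)u(s_0)$. From
$\|K_t\|_2=1$ and $\|nK_t\|_2\le2|t|$ we get $\|K_t\|_1\lesssim\jb t^{1/2}$. Duhamel's
formula therefore gives $\|g\|_1\lesssim\ve s_0$. Since $l^3=l_{[1/3]}$ and
$\rho(2/3,1/3)=1/3$,
$$
\|u(s)-U(s)g\|_3\lesssim\ve^3\int_{s_0}^s\jb{s-s'}^{-1/3}(s')^{-4/3}\,ds'
\lesssim\ve^3(ss_0)^{-1/3}.
$$
Hence $\|F(u(s))-F(U(s)g)\|_1\lesssim\ve^3s^{-1-c_0/6}$.

Next, $F(U(s)g)$ is a linear combination of products $H_1(n_1)H_2(n_2)$, with
$H_1,H_2$ as in Lemma \ref{le:tri}. The moduli of the coefficients sum to
$\|g\|_1^3$. So
$$
\|U(t-s)F(U(s)g)\|_\infty\lesssim\ve^3s_0^3\,t^{-2/3}s^{-1-2c_0}
=\ve^3t^{-2/3}s^{-1-c_0/2}.
$$
Altogether $\|U(t-s)F(u(s))\|_\infty\lesssim\ve^3t^{-2/3}s^{-1-c_0/6}$, which is
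integrable in $s$.
\end{proof}

\subsection{Random phases and the Weinstein conjecture}

Weinstein \cite{We} proved that small ground states are absent for $\si\ge2/d$. He
conjectured that in this range solutions with small $l^2$ norm tend to zero in $l^q$,
$q>2$. The Strichartz argument of \cite{SK} reaches $\si\ge3/d$. For typical data,
Proposition \ref{pr:B} goes further, and for $d\le3$ it covers Weinstein's whole
range. The randomization below is a lattice version of the one used by Murphy
\cite{Mu} for a final state problem on $\mathbb R^d$.

\begin{theorem}\label{th:rand}
Let $\si>\si_d$. Put $f^\omega_n=e^{i\omega_n}f_n$, where the $\omega_n$ are
independent and uniform on $[0,2\pi)$. If $\|f\|_2$ is small enough, then the solution
with data $f^\omega$ scatters with probability at least
$1-C\exp(-c\|f\|_2^{-2})$.
\end{theorem}

\begin{proof}
As before, we may assume $\si<3/d$. Since $\si>\si_d\ge3/(2d)$, \eqref{eq:room} holds
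with $x=d/2$. So we can choose $p$ in \eqref{eq:p} with $1/p<\rho(d/2,y)$. Then the
kernel $\mathbf K_t$ of $U(t)$ lies in $L^pl^q$, where $l^q=l_{[y]}$. For
$h\ge\max\{p,q\}$, the inequalities of Minkowski, Khintchine and Young give
$$
\big(\mathbb E\|U(t)f^\omega\|_{L^pl^q}^h\big)^{1/h}
\lesssim\sqrt h\,\big\|(|\mathbf K_t|^2*|f|^2)^{1/2}\big\|_{L^pl^q}
\lesssim\sqrt h\,\|f\|_2 .
$$
By Chebyshev's inequality with $h\sim\|f\|_2^{-2}$, the hypothesis of Proposition
\ref{pr:B} holds with the stated probability.
\end{proof}

\section{Sharpness of the range of powers}

\begin{theorem}\label{th:neg}
Let $d\ge1$, $2<r\le\infty$ and $0<\si<\si_*(d,r)$. Then \eqref{eq:P} fails. More
precisely:
\begin{itemize}
\item[(a)] If $\si<3r'/(2d)$, there are sequences of data and times with
$\|f\|_{r'}\to0$ and $\|u(t)-U(t)f\|_r\gtrsim t^{-2x/3}\|f\|_{r'}$.
\item[(b)] If $\si\ge3r'/(2d)$, there are sequences of data and times with
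$\|f\|_1\to0$ and $t^{2x/3}\|u(t)\|_r/\|f\|_1\to\infty$. In particular \eqref{eq:D}
fails.
\end{itemize}
\end{theorem}

The loss of decay also occurs for individual solutions, and in fact for most of them.

\begin{theorem}\label{th:gen}
Let $d\ge2$ and $\frac3{2d}<\si<\frac12+\frac1d$, and put
$$
\alpha_*=\max\Big\{\frac{d(2\si+1)-2}6,\ \frac1{2\si}\Big\}<\frac d3 .
$$
For all $f$ in a dense $G_\delta$ subset of $l^1$,
$$
\limsup_{t\to\infty}\,t^\alpha\|u(t)\|_\infty=\infty\qquad
\text{for every }\alpha>\alpha_* .
$$
If $d\in\{2,3\}$ and $\si>\si_d$, this exponent is exact: for each $\alpha<\alpha_*$,
all sufficiently small $f\in l^1$ satisfy
$\|u(t)\|_\infty\lesssim\jb t^{-\alpha}\|f\|_1$.
\end{theorem}

Both theorems use a slowly spreading free wave. Fix $\chi\in C_c^\infty(-1,1)$ with
$\chi\ge0$, $\chi(0)>0$, whose inverse Fourier transform $\check\chi$ is nonnegative.
For $L\ge1$ and $T\ge0$ let
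$$
\phi(t,n)=\prod_{j=1}^d\frac L{2\pi}\int\chi(L\xi)\,
e^{i(\xi(n_j+2T)-2t\sin\xi)}\,d\xi .
$$
Put $w_j=(n_j-2(t-T))/L$. For $0\le t\le L^3$, all derivatives of
$2t(\sin(\zeta/L)-\zeta/L)$ are $O(t/L^3)$ on $|\zeta|\le1$. Hence, for every $Q$,
\begin{equation}\label{eq:phi}
|\phi|\lesssim_Q\prod_j\jb{w_j}^{-Q},\qquad
\phi=\prod_j\check\chi(w_j)+O(t/L^3),\qquad\|\phi(t)\|_q\sim L^{d/q}.
\end{equation}
The lower bound on the norms follows from $\|\phi\|_2\sim L^{d/2}$ and H\"older's
inequality. As $\phi$ is a free solution,
\begin{equation}\label{eq:pair}
\frac d{dt}(u,\phi)=\pm i\,(F(u),\phi).
\end{equation}

\subsection{The scaling obstruction}

\begin{proof}[Proof of Theorem \ref{th:neg}(a)]
Take $T=0$ and $f=A\phi(0)$, where $A^{2\si}L^3=\delta$ is a small fixed number and
$L\to\infty$. Then $\|f\|_{r'}\sim AL^{d/r'}\to0$.

Let $q=m+1$ and $1/p=d\si/(3q)$. Since $d\si<3$, the space $Y=L^p([0,L^3];l^q)$ is
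allowed in \eqref{eq:Str}. H\"older's inequality gives
$$
\|F(v)-F(w)\|_{Y'}\lesssim L^{3-d\si}(\|v\|_Y+\|w\|_Y)^{2\si}\|v-w\|_Y ,
$$
and $L^{3-d\si}\|f\|_2^{2\si}\sim\delta$. Therefore $\|u\|_Y\lesssim\|f\|_2$ and
$\|u-A\phi\|_Y\lesssim\delta\|f\|_2$. By \eqref{eq:pair}, at $t=L^3$,
$$
|(u-A\phi,A\phi)|\ge A^{m+1}\int_0^{L^3}\|\phi\|_q^q\,ds-C\delta^2\|f\|_2^2
\gtrsim\delta A^2L^d .
$$
Hence $\|u(t)-U(t)f\|_r\gtrsim\delta AL^{d/r}\sim\delta\,t^{-2x/3}\|f\|_{r'}$.
\end{proof}

\subsection{The resonant obstruction}

We first describe the idea. At time $T$, a free wave with localized data has size
$T^{-d/2}$ on about $T^d$ sites. If its nonlinearity did not oscillate, it would leave
behind a copy of $\phi$ with $L\sim T$ and amplitude $T^{1-dm/2}$. The $l^{r'}$ norm of
this packet is $T^{x-\ga}$, which is large exactly when the second condition in
\eqref{eq:cond} is reversed. A single wave does oscillate. But for noninteger $\si$,
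the nonlinearity of a sum of waves contains harmonics of all orders, and we show that
one of them can be made almost free of oscillation.

Fourier expansions of homogeneous nonlinearities appear in \cite{MM}, and the creation
of a nonoscillating mode by several waves is used for norm inflation in \cite{CDS}.
Here the phases are curved and have to cancel to arbitrarily high order.

For $\theta\in(0,\pi)$ and $(\tau,\nu)$ near $(1,0)$, the function
$\xi\mapsto\xi(\nu+2\cos\theta)-2\tau\sin\xi$ has exactly one critical point in
$(0,\pi)$, namely
$$
\xi_\theta(\tau,\nu)=\arccos\frac{\nu+2\cos\theta}{2\tau}.
$$
Denote the critical value by $\Phi_\theta(\tau,\nu)$. For $N\ge1$, let
$k\in\Z^{2N}$ have $k_a=1$ for $a\le N$ and $k_a=-1$ for $a>N$.

\begin{lemma}\label{le:jet}
For every $M\ge1$ there are $N\ge1$ and $\theta_0,\dots,\theta_{2N}\in(0,\pi)$ such
that all derivatives of orders $1,\dots,M$ of
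$\Phi_{\theta_0}+\sum_{a=1}^{2N}k_a\Phi_{\theta_a}$ vanish at $(1,0)$.
\end{lemma}

\begin{proof}
Let $j(\theta)$ be the vector of these derivatives of $\Phi_\theta$ at $(1,0)$. With
$\xi=\xi_\theta$,
$$
\partial_\nu\Phi_\theta=\xi,\quad\partial_\tau\Phi_\theta=-2\sin\xi,\quad
\partial_\nu\xi=-\frac1{2\tau\sin\xi},\quad\partial_\tau\xi=\frac{\cot\xi}\tau .
$$
By induction, each derivative of positive order has the form $\tau^{-l}h(\xi)$, where
$h$ is odd, meromorphic on $\mathbb C$ and independent of $\theta$. Since
$\xi_\theta(1,0)=\theta$, the function $j$ is odd and meromorphic.

Let $W$ be the real span of the vectors $j'(\theta)$, $0<\theta<\pi$. If a linear
functional $\ell$ annihilates $W$, then $\ell\circ j$ is constant and odd, hence zero.
So $j(\theta)\in W$ for all $\theta\in(0,\pi)$.

Choose a basis $j'(\vartheta_1),\dots,j'(\vartheta_D)$ of $W$. By the inverse function
theorem, the sums $\sum_{i=1}^D(j(s_i)-j(\vartheta_i))$, with $s_i$ near
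$\vartheta_i$, cover a neighborhood of $0$ in $W$. Fix any $\theta_0$. For a large
integer $R$, one of these sums equals $-j(\theta_0)/R$. Repeating it $R$ times proves
the lemma, with $N=RD$.
\end{proof}

\begin{proposition}\label{pr:res}
Let $d\ge2$, $\frac3{2d}\le\si<\frac12+\frac1d$ and
$\kappa>\kappa_0:=\max\{0,\,2/m-\ga\}$. Fix $\eta>0$ with
$$
(2d+6)\eta<1,\qquad(d+1)\eta<\kappa-\kappa_0 .
$$
For large $T$ put $\ve=T^{-\kappa/(2\si)}$ and $t_*=T^{3-3\eta}$. Then there is $f$
with $\|f\|_1\lesssim\ve$ whose solution satisfies
$$
\|u(t_*)\|_{[x]}\gtrsim\ve^m\,T^{-\ga-x-(d+1)\eta}\qquad(0\le x\le d/2).
$$
The implied constants do not depend on $T$.
\end{proposition}

\begin{proof}
The hypotheses give $0<\si<1$, $1/2\le\ga<d/2$ and $1/m<d/4$. Put $\la=T^{-\eta}$ and
$L=\la T$, so that $t_*=L^3$. We use $\phi$ with these $L$ and $T$.

\medskip\noindent
{\it Step 1: the data.} Take $N$ and $\theta_a$ from Lemma \ref{le:jet}, with
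$M\ge4/\eta$. Fix a nonnegative $\chi_0\in C_c^\infty(0,\pi)$ with
$\chi_0(\theta_0)>0$, and let $\chi_a(\xi)=\chi((\xi-\theta_a)/\la)$ for $a\ge1$. The
free solutions
$$
G_a(t,n)=\prod_{j=1}^d\frac1{2\pi}\int\chi_a(\xi)\,
e^{i(\xi(n_j+2T\cos\theta_a)-2t\sin\xi)}\,d\xi
$$
satisfy $\|G_a(0)\|_1\lesssim1$. For $\omega\in\mathbb T^{2N}$ set
$$
v^\omega=\ve\Big(G_0+\delta\sum_{a=1}^{2N}e^{i\omega_a}G_a\Big),
$$
where $\delta>0$ is a small constant, chosen in Step 3 independently of $T$. Let
$u^\omega$ solve \eqref{eq:nls} with data $v^\omega(0)$. We isolate one harmonic by
averaging over $\omega$ with the normalized measure:
$$
I(t)=\int(u^\omega(t),\phi(t))\,e^{-ik\cdot\omega}\,d\omega .
$$
Since $k$ has at least two nonzero entries, $I(0)=0$. We shall prove that
\begin{equation}\label{eq:I}
|I(t_*)|\gtrsim\ve^m\la^{d+1}T^{d/2-\ga}.
\end{equation}
Then $|(u^\omega(t_*),\phi(t_*))|$ is at least this large for some $\omega$. As
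$\|\phi(t_*)\|_{[-x]}\lesssim T^{d/2+x}$, the proposition follows.

\medskip\noindent
{\it Step 2: replacing $u^\omega$ by $v^\omega$.} By Theorem \ref{th:lin},
$\|v^\omega(t)\|_{[1/m]}\le C_0\ve\jb t^{-1/m}$. Suppose that $u^\omega$ obeys this
bound with $2C_0$ on an interval $[0,t]$, where $t\le T^3$. By \eqref{eq:F},
$\|F(u^\omega(s))\|_{[-\ga]}\lesssim\ve^m\jb s^{-1}$ there. Since
$\rho(\ga,1/m)=1/m-\kappa_0/3<1$,
\begin{align*}
\|u^\omega(t)-v^\omega(t)\|_{[1/m]}
&\lesssim\ve^m\int_0^t\jb{t-s}^{\kappa_0/3-1/m}\jb s^{-1}\,ds\\
&\lesssim\ve\jb t^{-1/m}\,T^{\kappa_0-\kappa}\log T .
\end{align*}
For large $T$, a continuity argument shows that this holds on all of $[0,T^3]$. By
H\"older's inequality,
$$
\|F(u^\omega)-F(v^\omega)\|_{[-\ga]}\lesssim\ve^m\jb t^{-1}T^{\kappa_0-\kappa}\log T .
$$
Also $\|\phi\|_{[\ga]}\lesssim T^{d/2-\ga}$. Thus \eqref{eq:pair} gives
\begin{equation}\label{eq:I2}
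I(t_*)=\pm i\ve^m\int_0^{t_*}(\mathcal F(G),\phi)\,dt
+O\big(\ve^mT^{d/2-\ga}\,T^{\kappa_0-\kappa}\log^2T\big),
\end{equation}
where $G=(G_0,\dots,G_{2N})$ and
$$
\mathcal F(z_0,\dots,z_{2N})=\int F\Big(z_0+\delta\sum_{a\ge1}e^{i\omega_a}z_a\Big)
e^{-ik\cdot\omega}\,d\omega .
$$
By the choice of $\eta$, the error in \eqref{eq:I2} is of lower order than the right
side of \eqref{eq:I}.

\medskip\noindent
{\it Step 3: the harmonic $\mathcal F$.} The function $\mathcal F$ is locally
Lipschitz and homogeneous of degree $m$. It vanishes when $z_1=0$. Since $\sum k_a=0$,
translation in $\omega$ gives
\begin{equation}\label{eq:gauge}
\mathcal F\big((e^{i\psi_a}z_a)_a\big)=e^{i(\psi_0+\sum k_a\psi_a)}\mathcal F(z).
\end{equation}
Let $B_0\ge c$ and $0\le B_a\le C$ for all $a$. Expand
$F(1+\zeta)=(1+\zeta)^{\si+1}(1+\bar\zeta)^\si$ in a power series, with
$\zeta=\delta\sum_{a\ge1} e^{i\omega_a}B_a/B_0$. Every monomial that survives the
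averaging is divisible by $\prod_{a\ge1}B_a$. For small $\delta$ we find that
$\mathcal F(B)$ is real and
\begin{equation}\label{eq:coef}
\mathcal F(B)=(N!)^2\binom{\si+1}N\binom\si N\,B_0^m
\prod_{a\ge1}\frac{\delta B_a}{B_0}\ \big(1+O(\delta^2)\big).
\end{equation}
The binomial coefficients are nonzero because $\si$ is not an integer. We fix $\delta$
so small that the last factor is at least $1/2$, for the constants $c,C$ of Step 5.

\medskip\noindent
{\it Step 4: localization.} Let $\mathcal R$ be the set where
$|t-T|\le\la^{1/2}T$ and $\max_j|n_j|\le\la^{1/2}T$. We claim that the complement of
$\mathcal R$ contributes $O(T^{-Q})$ to $\int_0^{t_*}(\mathcal F(G),\phi)\,dt$, for
every $Q$.

The $G_a$ are bounded, so $|\mathcal F(G)|\lesssim|G_1|\lesssim1$. By \eqref{eq:phi} we
may discard the points where $|n_j-2(t-T)|\ge\la^{3/4}T=\la^{-1/4}L$ for some $j$. At
the remaining points outside $\mathcal R$ we have $|t-T|\gtrsim\la^{1/2}(t+T)$. The
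derivative of the phase in the first factor of $G_1$ is
$$
\big(n_1-2(t-T)\big)+2(t-T)(1-\cos\theta_1)+2t(\cos\theta_1-\cos\xi).
$$
On the support of $\chi_1$ the middle term dominates, and it is
$\gtrsim\la^{1/2}(t+T)$ in modulus. Each integration by parts gains a factor
$O(\la^{-2}T^{-1})$. So $G_1=O(T^{-Q})$ at these points, and the claim follows.

\medskip\noindent
{\it Step 5: the main term.} On $\mathcal R$ put $\tau=t/T$ and $\nu_j=n_j/T$.
Stationary phase \cite[Theorem 7.7.5]{Ho} gives
$$
G_a=T^{-d/2}\Big(e^{i\pi d/4}e^{iT\sum_j\Phi_{\theta_a}(\tau,\nu_j)}B_a
+O(T^{-1/2}\la^{-2})\Big),
$$
where
$$
B_a=\prod_{j=1}^d\frac{\chi_a(\xi_{\theta_a}(\tau,\nu_j))}
{\sqrt{4\pi\tau\sin\xi_{\theta_a}(\tau,\nu_j)}} .
$$
Here $B_0\ge c$ and $0\le B_a\le C$, with $c,C$ independent of $T$ and $\delta$. By
Lemma \ref{le:jet}, the function
$T(\Phi_{\theta_0}+\sum k_a\Phi_{\theta_a})(\tau,\nu_j)$ is constant on $\mathcal R$
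up to $O(T\la^{(M+1)/2})=O(T^{-1})$. So \eqref{eq:gauge} and \eqref{eq:phi} give, on
$\mathcal R$,
$$
\mathcal F(G)\bar\phi=T^{-dm/2}\Big(e^{i\psi}\mathcal F(B)\prod_j\check\chi(w_j)
+O(T^{-1/2}\la^{-2})\Big),
$$
with a real $\psi$ that does not depend on $(t,n)$.

By \eqref{eq:coef}, $\mathcal F(B)\prod_j\check\chi(w_j)$ does not change sign on
$\mathcal R$. Its modulus is bounded below where $|t-T|$ and $|n|$ are at most a small
multiple of $L$. Therefore
$$
\Big|\int_0^{t_*}(\mathcal F(G),\phi)\,dt\Big|
\ge T^{d+1-dm/2}\big(c\la^{d+1}-CT^{-1/2}\la^{-2}\big).
$$
The first term dominates since $(2d+6)\eta<1$, and $d+1-dm/2=d/2-\ga$. Together with
\eqref{eq:I2}, this proves \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:neg}(b)]
Here $\si(d+2x)\ge3$ and $\ga<x$. This forces $d\ge2$ and
$\frac3{2d}\le\si<\frac12+\frac1d$. Moreover $mx=2\si x+x\ge2-\ga+x>2$. Hence
$x-\ga>\kappa_0$, and we can choose $\kappa_0<\kappa<x-\ga$. Proposition \ref{pr:res}
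gives $\|f\|_1\to0$ and
$$
\frac{t_*^{2x/3}\|u(t_*)\|_r}{\|f\|_1}\gtrsim T^{\,x-\ga-\kappa-(2x+d+1)\eta}.
$$
For small $\eta$ this tends to infinity with $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Fix $\alpha>\alpha_*$ and an integer $R$. Let $\mathcal O_{\alpha,R}$ be the set of
$f\in l^1$ such that $t^\alpha\|u(t)\|_\infty>R$ for some $t>R$. It is open, because
the flow is continuous on $l^2$. By Baire's theorem it suffices to show that it is
dense.

A direct computation gives $\ga+d/2+m\kappa_0/(2\si)=3\alpha_*$. Apply Proposition
\ref{pr:res} with $x=d/2$, with $\kappa$ close to $\kappa_0$ and with $\eta$ small. It
yields arbitrarily small $f\in l^1$, a time $t_*>R$ and a site $n_*$ with
$t_*^\alpha|u_{n_*}(t_*)|>R$.

Let $g\in l^1$. On bounded subsets of $l^\infty$, the vector field of \eqref{eq:nls}
is Lipschitz for the norm $\sup_ne^{-|n|}|u_n|$. In this norm $g(\cdot+z)\to0$ as
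$|z|\to\infty$. By Gronwall's inequality, the solution with data $f+g(\cdot+z)$
converges at $(t_*,n_*)$ to $u_{n_*}(t_*)$. Translating back, we get
$g+f(\cdot-z)\in\mathcal O_{\alpha,R}$ for large $|z|$. This proves density.

Now let $d\in\{2,3\}$ and $\si>\si_d$. Then $m\ga>2$, so $\alpha_*=(\ga+d/2)/3$ and
$\ga>2/m>d/4$. For $x<\ga$ close to $\ga$, the hypotheses of Proposition \ref{pr:A}
hold. Hence $\|F(u(s))\|_{[-x]}\lesssim\|f\|_1^m\jb s^{-1-c}$. Since
$\rho(x,d/2)=(x+d/2)/3\le1$, Duhamel's formula gives
$\|u(t)\|_\infty\lesssim\jb t^{-(x+d/2)/3}\|f\|_1$.
\end{proof}

\noindent{\bf Remark.} These results have the following limits. Apart from Theorem
\ref{th:cubic}, we do not treat the endpoint $\si=\si_*(d,r)$. For $\si<3r'/(2d)$,
Theorem \ref{th:neg} disproves \eqref{eq:P} but does not address \eqref{eq:D}. The
counterexamples concern rates of decay, and we do not claim that they fail to scatter.
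They consist of widely separated pieces, so they do not apply to data that are small
in strongly weighted spaces. The Klein--Gordon lattice is not considered here.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{le:tri}]
By Theorem \ref{th:lin}, $\|H\|_1\le\|K_s\|_3^3\lesssim s^{-1/2}$. So we may assume
that $s$ is large, and after a translation that $a_1=0$. Let $\eta=1/8$ and
$R_i(z)=4-(z-a_i/s)^2$. With $X_1=R_2R_3$, $X_2=R_1R_3$, $X_3=R_1R_2$, put
$$
\Pi=X_1^2+X_2^2+X_3^2-2(X_1X_2+X_2X_3+X_3X_1)
=\prod_{\pm,\pm}\big(\sqrt{X_1}\pm\sqrt{X_2}\pm\sqrt{X_3}\big).
$$
Whatever the $a_i$ are, $\Pi$ is a polynomial in $z$ of degree $8$ with leading
coefficient $-3$. Let $E\subset[-2,2]$ be the set where $R_1,R_2,R_3$ and $|\Pi|$ are
all at least $s^{-\eta}$. It is a union of boundedly many intervals. Let $H_E(n)$ equal
$H(n)$ if $n/s\in E$, and $0$ otherwise.

We first estimate $H-H_E$. By the sublevel bound for polynomials, there are
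$O(s^{1-\eta/8})$ integers $n$ at which one of $|R_i(n/s)|$, $|\Pi(n/s)|$ is less than
$s^{-\eta}$. By \eqref{eq:K} and H\"older's inequality, the sum of $|H|$ over them is
$O(s^{-3/4}s^{(1-\eta/8)/4})$. At all other points with $n/s\notin E$, some
$R_i(n/s)\le-s^{-\eta}$. There \eqref{eq:K} gives $|K_s(n-a_i)|\lesssim s^{\eta-1}$,
while the other two factors have $l^2$ norm $1$. Hence
$\|H-H_E\|_1\lesssim s^{-1/2-1/256}$. This is acceptable, as
$|K_\tau|\lesssim\tau^{-1/3}$.

To treat $H_E$, let $z=n/s$ and $R=4-z^2\ge s^{-\eta}$. Then
\begin{equation}\label{eq:Debye}
K_s(n)=(2\pi s)^{-1/2}R^{-1/4}\sum_\pm e^{\pm i(sS(z)+\pi/4)}+O\big((sR)^{-1}\big),
\end{equation}
where $S(z)=z\arccos(z/2)-\sqrt R$ and $S''=-R^{-1/2}$. Indeed, within distance
$c\sqrt R$ of each of the two critical points, rescale $\xi$ by $\sqrt R$ and apply
stationary phase with the large parameter $sR^{3/2}$. Elsewhere the derivative of the
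phase is $\gtrsim sR$, and the Van der Corput lemma applies.

Insert \eqref{eq:Debye} into $\widehat{H_E}(\xi)=\sum_nH_E(n)e^{-in\xi}$. The error
terms contribute $O(s^{-1+3\eta/2})$. The main terms are exponential sums whose
amplitudes have supremum and variation $O(s^{-3/2+3\eta/4})$. Their phases $\Theta(n)$
satisfy
$$
s\,\Theta''=\sum_i\pm R_i^{-1/2}=\frac{\sum_i\pm\sqrt{X_i}}{\sqrt{R_1R_2R_3}} .
$$
On $E$ every factor of $\Pi$ is bounded above, hence also $\gtrsim s^{-\eta}$ in
modulus. Thus $s^{-1-\eta}\lesssim|\Theta''|\lesssim s^{-1+\eta/2}$.

We use Van der Corput's test for sums \cite[Theorem 5.9]{Ti}: if
$\Lambda\le|\Theta''|\le h\Lambda$ on an interval of length $l\ge1$, then
$|\sum e^{i\Theta(n)}|\lesssim hl\Lambda^{1/2}+\Lambda^{-1/2}$. Here it gives
$O(s^{1/2+\eta})$ on every subinterval of $sE$. After summation by parts,
$$
\|\widehat{H_E}\|_\infty\lesssim s^{-1+2\eta}=s^{-3/4}.
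$$
As $H_E$ is supported in $|n|\le2s$, Bernstein's inequality gives
$\|\partial_\xi\widehat{H_E}\|_\infty\lesssim s^{1/4}$.

Finally, split the integral
$$
K_\tau*H_E(n)=\frac1{2\pi}\int_{-\pi}^{\pi}\widehat{H_E}(\xi)\,
e^{i(n\xi-2\tau\sin\xi)}\,d\xi
$$
into two parts. Where $|\sin\xi|\le s^{-7/8}$, the third derivative of the phase is at
least $\tau$ in modulus. The Van der Corput lemma with amplitude bounds this part by
$$
C\tau^{-1/3}\big(s^{-3/4}+s^{-7/8}s^{1/4}\big)\lesssim\tau^{-1/3}s^{-5/8}.
$$
The other part is the convolution of $H_E$ with a kernel which, by the second
derivative test and $\tau\ge s^3/2$, is
$O((\tau s^{-7/8})^{-1/2})=O(\tau^{-1/3}s^{-1/16})$. Since
$\|H_E\|_1\lesssim s^{-1/2}$, the lemma holds with $c_0=1/256$.
\end{proof}

\end{document}
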